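\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CZ}{\mathrm{CZ}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Local $Tb$ theorem for systems]{Local $Tb$ theorem with general measures: systems of Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local $Tb$ theorems for square functions are routinely used with vector-valued test functions. For singular integrals the test functions have been scalar, and the usual proofs break down for systems, since the averages of a matrix-valued function can become singular everywhere at once. We prove a local $Tb$ theorem for systems of Calder\'on--Zygmund operators on non-homogeneous spaces. It holds with $L^2$ testing conditions, with all exponents if a buffer is allowed, and with test measures if maximal truncations are tested. For kernels with a transposition symmetry no test of the adjoint is needed. The proof is a direct reduction to the $T1$ theorem.
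\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to extend the non-homogeneous local $Tb$ theorem of Lacey and Martikainen \cite{LM} from single operators to systems. The kernel is now a matrix and the test functions are vectors. The hypothesis controls only the sums $\sum_j T_{ij}b_j$, and not their individual terms, so the scalar theorem cannot be applied to the entries. To our knowledge the result is new even for the Lebesgue measure and bounded test functions.

We first fix the setting. On $\R^n$ we use the norm $|x|=\max_i|x_i|$, so that the closed ball $B(x,r)$ is a cube. Throughout, $\mu$ is a measure on $\R^n$ with $\mu(B(x,r))\le r^m$ for some $m>0$. A \emph{kernel} is a function $K(x,y)$, $x\ne y$, with values in the $N'\times N$ complex matrices, such that $|K(x,y)|\le C|x-y|^{-m}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C\frac{|x-x'|^\alpha}{|x-y|^{m+\alpha}},\qquad |x-y|\ge2|x-x'|.
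\]
Here $\alpha\in(0,1]$ is fixed, and $\|K\|_{\CZ}$ denotes the least admissible $C$. A \emph{Calder\'on--Zygmund operator} is a bounded operator $T\colon L^2(\mu;\C^N)\to L^2(\mu;\C^{N'})$ with $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every $x\notin\spt f$. Its adjoint $T^*$ has the kernel $K(y,x)^*$. As in \cite{LM}, boundedness is only a qualitative assumption, and the task is to estimate the norm.

\begin{thm}\label{thm:main}
Let $T$ be a Calder\'on--Zygmund operator, and let $p,q\in(1,\infty)$ satisfy $1/p+1/q\le1$. Assume that for every cube $Q$ and all unit vectors $v\in\C^N$ and $w\in\C^{N'}$ there are functions $b=b_{Q,v}$ and $b^*=b^*_{Q,w}$ such that
\begin{enumerate}
\item $b$ and $b^*$ vanish outside $Q$;
\item $|\langle\int b\,d\mu,v\rangle|\ge\mu(Q)$ and $|\langle\int b^*\,d\mu,w\rangle|\ge\mu(Q)$;
\item $\|b\|_{L^p(\mu)}\le A\mu(Q)^{1/p}$ and $\|b^*\|_{L^q(\mu)}\le A\mu(Q)^{1/q}$;
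\item $\|1_QTb\|_{L^{q'}(\mu)}\le H\mu(Q)^{1/q'}$ and $\|1_QT^*b^*\|_{L^{p'}(\mu)}\le H\mu(Q)^{1/p'}$.
\end{enumerate}
Then $\|T\|\le C(\|K\|_{\CZ}+H)$, where $C$ depends only on $n,m,\alpha,N,N',p,q$ and $A$.

The same conclusion holds for all $p,q\in(1,\infty)$ if $1_Q$ is replaced by $1_{2Q}$ in (4) and the test functions belong, qualitatively, to $L^2(\mu)$.
\end{thm}

The theorem of \cite{LM} is the case $N=N'=1$, $p=q=2$. If there is a matrix-valued test function $B_Q$ whose average over $Q$ is the identity, one can take $b_{Q,v}=B_Qv$.

Theorem \ref{thm:main} is deduced from a result on maximal truncations, which asks for no integrability at all. For a $\C^N$-valued measure $\nu$ we write
\[
T_\tau\nu(x)=\int_{|x-y|>\tau}K(x,y)\,d\nu(y),\qquad T_\#\nu=\sup_{\tau>0}|T_\tau\nu|,
\]
and we identify a function $f$ with the measure $f\mu$. A cube $Q$ is called \emph{regular} if $0<\mu(5Q)\le\beta\mu(Q)$ and
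\[
\mu(\{x\in5Q:\dist(x,\partial Q)\le\lambda\ell(Q)\})\le t\lambda\mu(5Q),\qquad\lambda>0.
\]
Here $\beta$ and $t$ are the dimensional constants of Theorem \ref{thm:lambda} below. Given $A\ge1$, $H\ge0$ and a unit vector $v$, a measure $\nu$ concentrated on $Q$ is a \emph{test measure for $(T,Q,v)$} if
\begin{enumerate}
\item[(a)] $\re\langle\nu(Q),v\rangle\ge\mu(Q)$;
\item[(b)] $|\nu|(Q)\le A\mu(Q)$;
\item[(c)] $\re\langle\nu(E),v\rangle\le\mu(Q)/2$ for every Borel set $E\subset Q$ with
\[
\mu(E\cap\{T_\#\nu\le H\})\le\mu(Q)/A.
\]
\end{enumerate}

\begin{thm}\label{thm:measures}
Let $K$ be a kernel. Assume that a test measure for $(T,Q,v)$ exists for every regular cube $Q$ and every unit vector $v\in\C^N$. Assume also one of the following:
\begin{enumerate}
\item[(i)] the same hypothesis holds for the adjoint kernel $K(y,x)^*$;
\item[(ii)] $K(y,x)=\mathcal J K(x,y)$ for all $x\ne y$, with a fixed real-linear map $\mathcal J$ on matrices.
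\end{enumerate}
Then
\[
\sup_{\tau>0}\|T_\tau\|_{L^2(\mu)\to L^2(\mu)}\le C(\|K\|_{\CZ}+H),
\]
where $C$ depends only on $n,m,\alpha,N,N',A$ and, in case (ii), on $\|\mathcal J\|$.
\end{thm}

The hypothesis is also necessary: for a bounded operator $\nu=1_Qv\mu$ is a test measure, by Theorem \ref{thm:weak}. Case (ii) covers every odd convolution kernel, for example the gradient of the fundamental matrix of a constant coefficient second order elliptic system. It also says something new about a single scalar kernel $k$. Applied to the row $(k(x,y),k(y,x))$, it shows that it suffices to test the \emph{sum} $T\nu_1+T^t\nu_2$, where $T^t$ is the transpose, on pairs $(\nu_1,\nu_2)$ whose total masses point in all directions of $\C^2$. Neither summand has to be controlled.

Let us explain the difficulty and how it is resolved. Proofs of local $Tb$ theorems expand functions in martingale differences built from $b_Q/\langle b_Q\rangle_R$, after stopping at the cubes $R$ where the average $\langle b_Q\rangle_R$ is too small. For scalars the stopping cubes leave out a fixed portion of $Q$. For matrices this is false. If $B_Q$ equals $\operatorname{diag}(2,0)$ on one half of $Q$ and $\operatorname{diag}(0,2)$ on the other half, its average over $Q$ is the identity, while its average over every child is singular.

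We never divide by a test function. If $b$ were within $\epsilon$ of a constant vector $v$, then $Tv$ would equal $Tb$ up to an error of size $\epsilon\|T\|$, and the $T1$ theorem would absorb this error. A general $b$ is close to a constant only within a range of scales depending on the point. We call such a range a \emph{layer}. About $\epsilon^{-2}$ layers are needed, so the errors cannot be added up and absorbed by $\|T\|$. Instead, we cut the \emph{kernel} into layers and absorb each error by the norm of its own layer. Inside a layer the test function has been replaced by a constant vector. We may therefore choose the next test function in a direction orthogonal to that vector and subdivide again. After finitely many rounds the constant vectors form a basis, and the $T1$ theorem applies.

Several ingredients have a history. Passing from small to large perturbations through big pieces and good $\lambda$ inequalities goes back to work of David \cite{Da} and Murai \cite{Mu} on the Cauchy integral. The layers are a form of the corona construction of David and Semmes \cite{DS}, and the argument is akin to the extrapolation of Lewis and Murray \cite{LeMu}. Cutting off a kernel with a Lipschitz function is the suppression technique of Nazarov, Treil and Volberg \cite{NTVv}. The good $\lambda$ method was brought to local $Tb$ theorems by Martikainen, Mourgoglou and Vuorinen \cite{MMV}, who also used test measures. Lemma \ref{lem:defect} measures flatness by the defect in the triangle inequality, as Jones did in \cite{Jo}. The Cotlar type argument of Section \ref{sec:cotlar} follows \cite{HN} and \cite{MMT}.

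We close with the wider context. The local $Tb$ theorem is due to Christ \cite{Ch}, and its first non-homogeneous version to Nazarov, Treil and Volberg \cite{NTVa}. Both use bounded test functions. Testing in $L^p$ was introduced for model operators in \cite{AHMTT}, and extended to standard kernels by Hofmann \cite{Ho}, Auscher--Yang \cite{AY} and Auscher--Routin \cite{AR}. Hyt\"onen and Nazarov \cite{HN} reached all exponents with a buffer for the Lebesgue measure. General measures are treated in \cite{LM} and, for antisymmetric kernels, in \cite{MMT}; see \cite{FV} and \cite{MMP} for recent developments. In view of these works, Theorems \ref{thm:main} and \ref{thm:measures}(i) should be regarded as essentially known when $N=N'=1$, and only the proof is new in that case.

Vector-valued test functions are familiar for square functions, where they are central to the solution of the Kato problem \cite{AHLMT}; see also \cite{GH} and \cite{Ro}. There one splits a positive Carleson measure into sectors, and a singular integral offers no such positivity. Hyt\"onen and V\"ah\"akangas \cite{HV} allow operator-valued kernels, but their test functions are scalar.

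Two questions are not settled here. We do not treat the conditions without a buffer when $1/p+1/q>1$. Moreover, our constants grow very quickly with $N$. Some growth is to be expected, in view of the matrix paraproducts of \cite{NPTV}.

\section{Beginning of the proof}
The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the parameters listed in the theorem being proved. It never depends on the small number $\epsilon\in(0,1)$ introduced below. We write $M_\mu\nu(x)=\sup_{r>0}|\nu|(B(x,r))/\mu(B(x,r))$ for the centred maximal function, which is of weak type $(1,1)$.

\subsection{Three known results}
These are stated for scalar kernels $k$, and we apply them to the entries of matrices.

\begin{thm}[\cite{NTVw}, {\cite[Chapter 2]{To}}]\label{thm:weak}
Let $S$ be a Calder\'on--Zygmund operator with kernel $k$. Then $S$ and $S_\#$ are bounded on $L^p(\mu)$ for $1<p<\infty$, and $S_\#$ maps finite measures on $\R^n$ boundedly into $L^{1,\infty}(\mu)$. The bounds are at most $C_p(\|k\|_{\CZ}+\|S\|)$.
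\end{thm}

\begin{thm}[{\cite[Theorem A.1 and Remark A.2]{MMT}}]\label{thm:lambda}
There are $\beta$ and $t$, depending only on $n$, with the following property. Suppose that every regular cube $Q$ contains a set $G$ with $\mu(G)\ge\theta\mu(Q)$ such that the truncations $S_\tau$ of $k$ have norm at most $X$ on $L^2(\mu|_G)$. Then they are uniformly bounded on $L^2(\mu)$, with a bound depending only on $n,m,\alpha,\theta,X$ and $\|k\|_{\CZ}$.
\end{thm}

The third result is the non-homogeneous $T1$ theorem of \cite{NTV1}. We use the formulation in \cite{HM}, where weak boundedness is tested on bump functions.

\begin{thm}[{\cite[Theorem 2.10]{HM}}]\label{thm:T1}
Let $S$ be a Calder\'on--Zygmund operator with kernel $k$. Suppose that for every ball $B$,
\[
\inf_{c\in\C}\int_B|S1-c|^2\,d\mu+\inf_{c\in\C}\int_B|S^*1-c|^2\,d\mu\le X^2\mu(8B).
\]
Suppose also that for every $B$ and $\sigma\in(0,1]$ there is $\phi$ with $1_B\le\phi\le1_{(1+\sigma)B}$ and $|\langle S\phi,\phi\rangle|\le X\sigma^{-1}\mu(8B)$. Then $\|S\|\lesssim\|k\|_{\CZ}+X$.
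\end{thm}

\subsection{Reduction to case (ii)}
In case (i) of Theorem \ref{thm:measures}, consider the block diagonal kernel $\operatorname{diag}(K(x,y),K(y,x)^*)$. It satisfies (ii) with $\mathcal J\operatorname{diag}(X,Y)=\operatorname{diag}(Y^*,X^*)$. Let $v=(v',v'')$ be a unit vector with, say, $|v'|\ge2^{-1/2}$, and let $\nu'$ be a test measure for $(T,Q,v'/|v'|)$. Then $(\nu'/|v'|,0)$ is a test measure for the block kernel and $v$, with constants $\sqrt2A$ and $\sqrt2H$.

Thus it suffices to treat case (ii). Dividing $K$ by a constant, we assume until the end of Section \ref{sec:ind} that $\|K\|_{\CZ}\le1$ and $H=1$.

\subsection{Layers}
A \emph{gauge} is a function $\Phi\colon\R^n\to[0,\infty)$ with Lipschitz constant at most $1/10$. A \emph{layer} is a set
\[
W=\{(x,s):\Psi(x)<s<\Phi(x)\},
\]
where $\Psi\le\Phi$ are gauges. The intersection of two layers is a layer, since maxima and minima of gauges are gauges. A layer is \emph{bounded} if it is contained in $\R^n\times(\tau,R)$ for some $0<\tau<R<\infty$. In that case we always choose the gauges with values in such an interval $[\tau,R]$.

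Fix a smooth $\eta\ge0$ supported in $[1,2]$ with $\int\eta(u)\,du/u=1$, and define
\[
K_W(x,y)=K(x,y)\int_0^\infty1_W\Big(\frac{x+y}2,s\Big)\,\eta\Big(\frac{|x-y|}s\Big)\frac{ds}s .
\]
This is additive in $W$. With $\chi(u)=\int_0^u\eta(u')\,du'/u'$ and $c=(x+y)/2$, the integral equals $\chi(|x-y|/\Psi(c))-\chi(|x-y|/\Phi(c))$. It is symmetric in $x$ and $y$, and its gradient is $O(1/|x-y|)$. Hence $\|K_W\|_{\CZ}\lesssim1$ and $K_W(y,x)=\mathcal JK_W(x,y)$. The Lipschitz condition gives
\begin{equation}\label{eq:supp}
\begin{aligned}
K_W(x,y)&=0&&\text{if }|x-y|\le\Psi(x)/2\text{ or }|x-y|\ge3\Phi(x),\\
K_W(x,y)&=K(x,y)&&\text{if }3\Psi(x)\le|x-y|\le\Phi(x)/2.
\end{aligned}
\end{equation}
In particular $|K_W(x,y)|\lesssim\min(\Psi(x)^{-m},\Psi(y)^{-m})$.

For a bounded layer $W$, let $T_W$ be the integral operator with kernel $K_W$. Its norm $\|T_W\|$ on $L^2(\mu)$ is finite by Schur's test. We also set
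\[
U_W(x,r)=\int_{B(x,r)}K_W(x,y)\,d\mu(y).
\]

\begin{lem}\label{lem:T1}
Let $W$ be a bounded layer. If $\int_B|U_W(x,r)|^2\,d\mu(x)\le X^2\mu(2B)$ for all balls $B=B(a,r)$, then $\|T_W\|\lesssim1+X$.
\end{lem}

\begin{proof}
For $x\in B$ the kernel estimates give
\[
T_W1(x)=U_W(x,r)+\int_{\R^n\setminus3B}K_W(a,y)\,d\mu(y)+O(1).
\]
The same holds for the transposed kernel, with $\mathcal JU_W$ in place of $U_W$. Next, let $1_B\le\phi\le1_{(1+\sigma)B}$ have Lipschitz constant $1/(\sigma r)$. For $x\in2B$,
\[
T_W\phi(x)=\phi(x)U_W(x,4r)+\int_{B(x,4r)}K_W(x,y)(\phi(y)-\phi(x))\,d\mu(y),
\]
and the last integral is $O(1/\sigma)$. Thus Theorem \ref{thm:T1} applies to every entry.
\end{proof}

\subsection{The main proposition}
We use the $3^n$ dyadic grids
\[
\{2^{-k}([0,1)^n+j+(-1)^k\omega):k\in\Z,\ j\in\Z^n\},\qquad\omega\in\{0,\tfrac13,\tfrac23\}^n.
\]
A ball $B=B(a,r)$ is \emph{adapted} to a grid $\D$ if there is $P\in\D$ with $100B\subset P$ and $\ell(P)\le1200r$. By the one-third trick, every ball is adapted to at least one of the grids. Put $\Lambda=2\cdot10^4$.

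Let $\D$ be one of the grids and $u\in\C^N$. We say that a layer $W$ is \emph{$(\D,u)$-tested} if
\begin{equation}\label{eq:tested}
\|1_BU_V(\cdot,r)u\|_{L^{1,\infty}(\mu)}\le C_0(1+\epsilon\|T_V\|)\,\mu(\Lambda B)
\end{equation}
whenever $V\subset W$ is a bounded layer with gauges $\Psi\le\Phi$, and $B=B(a,r)$ is a ball adapted to $\D$ with $\Lambda r\le\Phi(a)$. The constant $C_0\lesssim1$ will be determined in Section \ref{sec:test}. This property passes to sublayers. It is essential that the norm on the right is that of $T_V$ itself.

\begin{prop}\label{prop:main}
There are $\kappa\ge1$ and $\delta>0$, independent of $\epsilon$, and there are $M\in\mathbb N$ and $\theta>0$, depending on $\epsilon$, with the following property. For every grid $\D$, regular cube $Q$ and unit vector $v\in\C^N$ there are a set $G\subset Q$, layers $W_0,\dots,W_{M-1}$ and vectors $v_0,\dots,v_{M-1}$ such that
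\begin{enumerate}
\item $\mu(G)\ge\theta\mu(Q)$;
\item $|v_j|\le\kappa$ and $\re\langle v_j,v\rangle\ge\delta$;
\item for every layer $W$ and all distinct $x,y\in G$,
\[
\Big|K_W(x,y)-\sum_{j<M}K_{W\cap W_j}(x,y)\Big|\lesssim\ell(Q)^{-m};
\]
\item $W_j$ is $(\D,v_j)$-tested.
\end{enumerate}
\end{prop}

Section \ref{sec:stop} contains the construction and the proof of (1)--(3). Property (4) is proved in Section \ref{sec:test}, and Theorem \ref{thm:measures} in Section \ref{sec:ind}.

\section{The stopping time}\label{sec:stop}
Fix $\D$, $Q$, $v$ and a test measure $\nu$ for $(T,Q,v)$. Let $\ell_0$ be the power of two in $(\ell(Q)/2,\ell(Q)]$, and let $\D_k$, $k\ge0$, consist of the cubes of $\D$ with side length $\ell_k=2^{-k}\ell_0$. In this section a dyadic cube means a member of some $\D_k$. Those that meet $Q$ lie in $3Q$. We write $u_P=\nu(P)/\mu(P)$ when $\mu(P)>0$.

\subsection{The defect}
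Regard $\xi(P)=(\mu(P),\nu(P))$ as a vector in the real Euclidean space $\R\times\C^N$, and define
\[
D(P)=\sum_{P'\in\operatorname{ch}(P)}|\xi(P')|-|\xi(P)|\ge0.
\]
We have $D(P)=0$ if $P$ misses $Q$. The sum over all dyadic cubes telescopes, so that
\begin{equation}\label{eq:totaldefect}
\sum_PD(P)\le(\mu+|\nu|)(3Q)\lesssim\mu(Q).
\end{equation}

\begin{lem}\label{lem:defect}
Let $\mu(P)>0$, and let $\mathcal S$ be a family of disjoint dyadic subcubes of $P$. Let $\mathcal T$ consist of the dyadic cubes $P'\subset P$ that strictly contain a member of $\mathcal S$. Then, omitting terms with $\xi(S)=0$,
\[
\sum_{S\in\mathcal S}\frac{|\nu(S)-u_P\mu(S)|^2}{|\xi(S)|}\le2(1+|u_P|^2)\sum_{P'\in\mathcal T}D(P').
\]
\end{lem}

\begin{proof}
We may assume that $\mathcal S$ is finite and $\mathcal T\neq\emptyset$. We enlarge $\mathcal S$ to the partition of $P$ formed by those children of cubes of $\mathcal T$ that are not in $\mathcal T$. With $e=\xi(P)/|\xi(P)|$,
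\[
\sum_{S}\big(|\xi(S)|-e\cdot\xi(S)\big)=\sum_S|\xi(S)|-|\xi(P)|=\sum_{P'\in\mathcal T}D(P').
\]
For any vector $\xi$ we have $\dist(\xi,\R e)^2\le2|\xi|(|\xi|-e\cdot\xi)$. Finally, the linear map $(s,z)\mapsto z-su_P$ annihilates $e$ and has norm $(1+|u_P|^2)^{1/2}$.
\end{proof}

\subsection{The big piece}
Put $\delta=1/(4\beta)$. Let $E$ be the set of $z\in Q$ such that $\re\langle\nu(P),v\rangle\ge\delta\mu(P)$ for every dyadic cube $P\ni z$. Summing over the maximal cubes which meet $Q$ and violate this inequality gives
\[
\re\langle\nu(Q\setminus E),v\rangle\le\delta\mu(3Q)\le\mu(Q)/4.
\]
By (a) we get $\re\langle\nu(E),v\rangle\ge3\mu(Q)/4$. Hence $\mu(E\cap\{T_\#\nu\le1\})>\mu(Q)/A$ by (c).

Now use (b) and the weak type inequalities for the dyadic and the centred maximal functions. We find $\kappa\lesssim1$ and a set $G_0\subset E\cap\spt\mu$ with $\mu(G_0)\ge3\mu(Q)/(4A)$ on which the following holds. For all $z\in G_0$, all $r>0$ and all dyadic $P\ni z$, we have $\mu(P)>0$ and
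\begin{equation}\label{eq:good}
T_\#\nu(z)\le1,\qquad|\nu|(B(z,r))\le\kappa r^m,\qquad|\nu|(P)\le\kappa\mu(P).
\end{equation}

We record two ways in which $\nu$ can fail to look like a constant multiple of $\mu$. The first is that its averages move. Let $\mathcal F$ be the stopping family whose initial cubes are the members of $\D_0$ meeting $G_0$. The stopping children of $P\in\mathcal F$ are the maximal dyadic $S\subset P$ that meet $G_0$ and satisfy $|u_S-u_P|>\epsilon$. For such $S$ we have $|\xi(S)|\le2\kappa\mu(S)$, and so
\[
\mu(S)\le2\kappa\epsilon^{-2}\frac{|\nu(S)-u_P\mu(S)|^2}{|\xi(S)|}.
\]
Apply Lemma \ref{lem:defect} to the stopping children of each $P\in\mathcal F$. The resulting families $\mathcal T$ are disjoint, because $P$ is the smallest cube of $\mathcal F$ containing any given member of its family. Thus \eqref{eq:totaldefect} gives
\begin{equation}\label{eq:moves}
\sum_{S\in\mathcal F}\mu(S)\lesssim\epsilon^{-2}\mu(Q).
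\end{equation}

The second is that the defect accumulates nearby. For each dyadic $P$ choose $\varphi_P$ with $1_{21P}\le\varphi_P\le1_{23P}$ and Lipschitz constant at most $1/\ell(P)$. Define
\[
a_P=D(P)\Big/\int\varphi_P\,d\mu,\qquad e_k(z)=\sum_{P\in\D_k}a_P\varphi_P(z),
\]
with $a_P=0$ if the integral vanishes. By \eqref{eq:totaldefect}, $\int\sum_ke_k\,d\mu\lesssim\mu(Q)$. Together with \eqref{eq:moves} and Chebyshev's inequality, this yields an integer $M=M(\epsilon)$ and a set $G_1\subset G_0$ with $\mu(G_1)\ge\mu(Q)/(2A)$ such that
\begin{equation}\label{eq:count}
\sum_{S\in\mathcal F}1_S(z)+\epsilon^{-2}\sum_{k\ge0}e_k(z)\le M,\qquad z\in G_1.
\end{equation}

\subsection{Construction of the layers}
Let $z\in G_1$, and let $P_k(z)$ be the cube of $\D_k$ containing $z$. Set $k_0=0$. If $k_j<\infty$, let $k_{j+1}$ be the first $k>k_j$ such that
\[
P_k(z)\in\mathcal F\qquad\text{or}\qquad\sum_{k_j<i\le k}e_i(z)>\epsilon^2.
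\]
If there is no such $k$, or if $k_j=\infty$, let $k_{j+1}=\infty$. By \eqref{eq:count}, $k_M=\infty$. Put $\rho_j(z)=\ell_{k_j}$, with $\ell_\infty=0$. Put $u_j(z)=u_{P_{k_j}(z)}$ if $k_j<\infty$, and $u_j(z)=u_0(z)$ otherwise.

The vectors $u_j(z)$ lie in the ball of radius $\kappa$. Split this ball into finitely many sets of diameter at most $\epsilon$. By the pigeonhole principle there is $G\subset G_1$, with $\mu(G)\ge\theta(\epsilon)\mu(Q)$, on which each of the functions $u_0,\dots,u_{M-1}$ takes its values in a single one of these sets. Fix $z^*\in G$ and let $v_j=u_j(z^*)$. Properties (1) and (2) of Proposition \ref{prop:main} follow.

For $k_j\le k<k_{j+1}$ the cubes $P_k(z)$ have the same smallest ancestor in $\mathcal F$, so their averages differ by at most $2\epsilon$. Therefore, for every $z\in G$ and $j<M$,
\begin{align}
|u_{P_k(z)}-v_j|&\le3\epsilon\qquad\text{if }\rho_{j+1}(z)<\ell_k<\rho_j(z),\label{eq:flat1}\\
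\sum_{k:\,\rho_{j+1}(z)<\ell_k<\rho_j(z)}e_k(z)&\le\epsilon^2.\label{eq:flat2}
\end{align}

Define gauges $\Phi_0\ge\Phi_1\ge\dots\ge\Phi_M$ and layers $W_j$ by
\begin{align*}
\Phi_j(x)&=\inf_{z\in G}\Big(\rho_j(z)+\frac{|x-z|}{10}\Big),\\
W_j&=\{(x,s):\Phi_{j+1}(x)<s<\Phi_j(x)\}.
\end{align*}
Then $\Phi_0\ge\ell_0$ and $\Phi_M=\dist(\cdot,G)/10$. Let $x,y\in G$ and $c=(x+y)/2$. Only the values $s\in[|x-y|/2,|x-y|]$ contribute to $K_W(x,y)$. If $|x-y|<\ell_0$, they all satisfy $\Phi_M(c)<s<\Phi_0(c)$, and so the difference in (3) vanishes. If $|x-y|\ge\ell_0$, the difference is at most $|K(x,y)|\le\ell_0^{-m}$. This proves (3).

\section{The testing estimate}\label{sec:test}
We now prove (4) of Proposition \ref{prop:main}. Let $V\subset W_j$ be a bounded layer with gauges $\Psi\le\Phi$. Let $B=B(a,r)$ satisfy $\Lambda r\le\Phi(a)$, and let $P\in\D$ satisfy $100B\subset P$ and $\ell(P)\le1200r$. Note that $23P\subset\Lambda B$.

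If $\Psi(a)>3r$, then $U_V(\cdot,r)=0$ on $B$ by \eqref{eq:supp}. So assume that $\Psi(a)\le3r$. On $P$ we then have $\Psi<\ell(P)$ and $\Phi>2\ell(P)$. In particular $\Psi<\Phi$ there, and the inclusion $V\subset W_j$ gives
\begin{equation}\label{eq:gauges}
\Phi_{j+1}\le\Psi\qquad\text{and}\qquad2\ell(P)<\Phi\le\Phi_j\qquad\text{on }P.
\end{equation}

Since $\Phi_{j+1}(a)<4r$, there is $z_0\in G$ with $|z_0-a|<40r$ and $\rho_{j+1}(z_0)<4r$. Thus $z_0\in P$ and $\rho_j(z_0)\ge\Phi_j(a)-4r>\ell(P)$. In particular $\ell(P)<\ell_0$. By \eqref{eq:good} and \eqref{eq:flat1},
\begin{equation}\label{eq:top}
|\nu|(P)\le\kappa\mu(P)\lesssim r^m,\qquad|u_P-v_j|\le3\epsilon.
\end{equation}

Put $\zeta=1_P(\nu-v_j\mu)$. For $x\in B$ we have $B(x,r)\subset P$, so the size estimate of the kernel gives
\begin{equation}\label{eq:split}
U_V(x,r)v_j=T_V(1_P\nu)(x)-T_V\zeta(x)+O(1).
\end{equation}
We treat the two terms separately.

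\subsection{The test measure}
\begin{lem}\label{lem:point}
We have $|T_V(1_P\nu)(x)|\lesssim1$ for $x\in B$.
\end{lem}

\begin{proof}
Let $s=\Psi(x)$, so that $0<s\le3.1r$. By \eqref{eq:gauges} there is $z\in G$ with $|z-x|<20s\le62r$. Let $Y=\{y:40s<|y-z|\le37r\}$. This set, which may be empty, is contained in $100B\subset P$.

For $y\in Y$ we have $3\Psi(x)\le|x-y|\le\ell(P)\le\Phi(x)/2$, and so $K_V(x,y)=K(x,y)$. By the H\"older estimate and \eqref{eq:good},
\[
\Big|\int_YK(x,y)\,d\nu(y)\Big|\le2T_\#\nu(z)+\int_Y\frac{(20s)^\alpha}{|y-z|^{m+\alpha}}\,d|\nu|(y)\lesssim1.
\]
On $B(z,40s)$ we use $|K_V(x,y)|\lesssim s^{-m}$ and \eqref{eq:good}. The remaining points $y\in P$ satisfy $|x-y|\ge|y-z|/2\ge18r$, and there we use \eqref{eq:top}.
\end{proof}

\subsection{The error}
Call a dyadic cube $P'\subset P$ \emph{visible} if $\ell(P')>\inf_{P'}\Psi$. The visible cubes form a finite tree with root $P$. Let $\mathcal S$ consist of those children of visible cubes that are not visible. Then $\mathcal S$ is a finite partition of $P$, and $\Psi\ge\ell(S)$ on each $S\in\mathcal S$.

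\begin{lem}\label{lem:small}
We have $\sum_{S\in\mathcal S}|\zeta(S)|\lesssim\epsilon\mu(\Lambda B)$.
\end{lem}

\begin{proof}
Let $P'$ be visible, and pick $x\in P'$ with $\Psi(x)<\ell(P')$. By \eqref{eq:gauges} there is $z=z(P')\in G$ with $|z-x|<10\ell(P')$ and $\rho_{j+1}(z)<\ell(P')$. Moreover $\rho_j(z)\ge\Phi_j(x)-\ell(P')>\ell(P)$. Hence \eqref{eq:flat2} gives
\begin{equation}\label{eq:chain}
\sum_{R\in\D:\ \ell(P')\le\ell(R)\le\ell(P)}a_R\varphi_R(z)\le\epsilon^2.
\end{equation}
The point $z\in\spt\mu$ lies in the interior of $21P'$. It follows that $\int\varphi_{P'}\,d\mu>0$ and $a_{P'}\le\epsilon^2$.

Now fix any $y\in\R^n$. Let $\mathcal R$ be the family of visible cubes $R$ with $\varphi_R(y)\ne0$. If it is not empty, let $P'$ be one of its smallest members and $z=z(P')$. Then $|y-z|\le23\ell(P')$. The family $\mathcal R$ has $O(1)$ cubes in each generation, and $a_R\le\epsilon^2$ for each of them. By \eqref{eq:chain},
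\[
\sum_{R\in\mathcal R}a_R\varphi_R(y)\le\sum_{R\in\mathcal R}a_R\varphi_R(z)+\epsilon^2\sum_{R\in\mathcal R}\frac{23\ell(P')}{\ell(R)}\lesssim\epsilon^2.
\]
The left side vanishes for $y\notin23P$. Integrating in $y$ we obtain
\[
\sum_{R\text{ visible}}D(R)\lesssim\epsilon^2\mu(\Lambda B).
\]
By \eqref{eq:top}, $\sum_S|\xi(S)|\lesssim\mu(P)$. Lemma \ref{lem:defect} and the Cauchy--Schwarz inequality therefore give
\[
\sum_{S\in\mathcal S}|\nu(S)-u_P\mu(S)|\lesssim\epsilon\mu(\Lambda B).
\]
It remains to replace $u_P$ by $v_j$, using \eqref{eq:top}.
\end{proof}

Let $c_S$ be the centre of $S$ and $\zeta_0=\sum_{S\in\mathcal S}\zeta(S)\delta_{c_S}$, where $\delta_{c_S}$ is the point mass at $c_S$. By Theorem \ref{thm:weak} and Lemma \ref{lem:small},
\[
\|T_V\zeta_0\|_{L^{1,\infty}(\mu)}\lesssim\epsilon(1+\|T_V\|)\mu(\Lambda B).
\]
For $y\in S\in\mathcal S$ we have
\[
\int|K_V(x,y)-K_V(x,c_S)|\,d\mu(x)\lesssim1.
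\]
Indeed, where $|x-c_S|\ge\ell(S)$ this follows from the H\"older estimate. Elsewhere both kernels are $O(\ell(S)^{-m})$, since $\Psi\ge\ell(S)$ on $S$. Consequently
\[
\|T_V(\zeta-\zeta_0)\|_{L^1(\mu)}\lesssim|\zeta|(P)\lesssim\mu(P).
\]
Inserting these two bounds and Lemma \ref{lem:point} into \eqref{eq:split} proves \eqref{eq:tested} for $u=v_j$, with a constant $C_0$ independent of $\epsilon$. The proof of Proposition \ref{prop:main} is complete.

\section{The induction}\label{sec:ind}
A \emph{record} for a layer $W$ assigns to each of the $3^n$ grids $\D$ a list $u_1,\dots,u_h\in\C^N$, where $0\le h\le N$ may depend on $\D$, such that for every $i\le h$ the layer $W$ is $(\D,u_i)$-tested and
\[
|u_i|\le\kappa,\qquad\dist(u_i,\operatorname{span}(u_1,\dots,u_{i-1}))\ge\delta.
\]
The \emph{length} of the record is the total number of vectors in it. A record for $W$ is also a record for every sublayer of $W$. Let $\mathcal N_l$ be the supremum of $\|T_W\|$ over the bounded layers that have a record of length $l$. We estimate $\mathcal N_l$ by downward induction, starting from $l=3^nN$.

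\subsection{Absorption}
\begin{lem}\label{lem:absorb}
If $\epsilon$ is small enough, then $\mathcal N_{3^nN}\le1/\epsilon$.
\end{lem}

\begin{proof}
Let $W$ be a bounded layer with gauges $\Psi\le\Phi$ and a record of full length. Write $\mathcal N=\|T_W\|<\infty$. For each grid, the matrix with columns $u_1,\dots,u_N$ has norm at most $N\kappa$, and its determinant has modulus at least $\delta^N$. Its inverse is therefore $O(1)$.

Consider first a ball $B=B(a,r)$ with $\Lambda r\le\Phi(a)$. It is adapted to some grid. Using \eqref{eq:tested} with $V=W$ for the $N$ vectors of that grid, we get
\[
\|1_BU_W(\cdot,r)\|_{L^{1,\infty}(\mu)}\lesssim(1+\epsilon\mathcal N)\mu(\Lambda B).
\]
On $B$ we also have $U_W(\cdot,r)=T_W1_{2B}+O(1)$. Thus Theorem \ref{thm:weak} gives
\[
\|1_BU_W(\cdot,r)\|_{L^4(\mu)}\lesssim(1+\mathcal N)\mu(\Lambda B)^{1/4}.
\]
The elementary inequality $\|f\|_2\lesssim\|f\|_{1,\infty}^{1/3}\|f\|_4^{2/3}$ now yields
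\begin{equation}\label{eq:smallballs}
\int_B|U_W(x,r)|^2\,d\mu(x)\lesssim X^2\mu(\Lambda B),
\end{equation}
where $X=(1+\epsilon\mathcal N)^{1/3}(1+\mathcal N)^{2/3}\ge1$.

Next let $B=B(a,r)$ be arbitrary, and put $\varrho(x)=\min(r,\Phi(x))/\Lambda$. Choose a maximal family of points $a_i\in B$ for which the balls $B(a_i,\varrho(a_i)/3)$ are disjoint. The function $\varrho$ has Lipschitz constant at most $1/(10\Lambda)$. Hence the balls $B_i=B(a_i,\varrho(a_i))$ cover $B$, while the balls $\Lambda B_i$ have bounded overlap and lie in $2B$. For $x\in B_i$ we have $\min(r,3\Phi(x))\le4\Lambda\varrho(a_i)$. By \eqref{eq:supp} this implies
\[
U_W(x,r)=U_W(x,\varrho(a_i))+O(1).
\]
Summing \eqref{eq:smallballs} over the balls $B_i$ gives $\int_B|U_W(x,r)|^2\,d\mu(x)\lesssim X^2\mu(2B)$.

By Lemma \ref{lem:T1}, $\mathcal N\le C_1X$ with $C_1$ independent of $\epsilon$. If $\mathcal N>1/\epsilon$, then $X\le2\epsilon^{1/3}\mathcal N$. This is impossible when $2C_1\epsilon^{1/3}<1$.
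\end{proof}

We now fix $\epsilon$ as in the lemma. This also fixes $M$ and $\theta$.

\subsection{Adding a vector}
\begin{lem}\label{lem:step}
If $l<3^nN$, then $\mathcal N_l$ is bounded by a constant depending only on $\mathcal N_{l+1}$ and the parameters of the theorem.
\end{lem}

\begin{proof}
Let $W$ be a bounded layer with a record of length $l$. For some grid $\D$ the list $u_1,\dots,u_h$ has $h<N$. Choose a unit vector $v$ orthogonal to it.

Let $Q$ be any regular cube, and apply Proposition \ref{prop:main} to $\D$, $Q$ and $v$. The bounded layer $W\cap W_j$ inherits the record of $W$, and it is also $(\D,v_j)$-tested. Moreover $|v_j|\le\kappa$ and
\[
\dist(v_j,\operatorname{span}(u_1,\dots,u_h))\ge|\langle v_j,v\rangle|\ge\delta.
\]
Thus $W\cap W_j$ has a record of length $l+1$, and $\|T_{W\cap W_j}\|\le\mathcal N_{l+1}$.

By (3) of Proposition \ref{prop:main} and the bound $\mu(G)\le\ell(Q)^m$, the operator with kernel $K_W$ has norm at most $M\mathcal N_{l+1}+C$ on $L^2(\mu|_G)$. Theorem \ref{thm:weak}, applied to the measure $\mu|_G$, gives a comparable bound for its truncations. Since $\mu(G)\ge\theta\mu(Q)$, Theorem \ref{thm:lambda} bounds the truncations of $T_W$ on $L^2(\mu)$. The operator $T_W$ is one of these, because $K_W$ vanishes near the diagonal.
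\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measures}]
Lemmas \ref{lem:absorb} and \ref{lem:step} give $\mathcal N_0\lesssim1$. Every layer has the empty record, so $\|T_W\|\lesssim1$ for $W=\R^n\times(\tau,R)$, uniformly in $\tau$ and $R$. The difference between $K_W$ and $K1_{\{\tau<|x-y|\le R\}}$ is supported where $|x-y|\in[\tau,2\tau]\cup[R,2R]$. By Schur's test it defines an operator of norm $O(1)$. Letting $R\to\infty$ we obtain $\|T_\tau\|\lesssim1$.
\end{proof}

\section{From the operator to its maximal truncations}\label{sec:cotlar}
It remains to prove Theorem \ref{thm:main}. We may assume that $\|K\|_{\CZ}\le1$ and $H\le1$. After multiplying the test functions by unimodular constants, the inner products in (2) are non-negative. Let $\mathcal N=\|T\|$, and let $\sigma\in(0,1)$ be the reciprocal of an integer. Dependence on $\sigma$ is always displayed.

\subsection{A Cotlar type inequality}
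Fix a regular cube $Q$ and a unit vector $v$, and write $b=b_{Q,v}$. Choose $\gamma>0$ with $A(2\gamma)^{1/p'}\le1/2$. By H\"older's inequality,
\begin{equation}\label{eq:ui}
\int_E|b|\,d\mu\le\mu(Q)/2\qquad\text{if }\mu(E)\le2\gamma\mu(Q).
\end{equation}
By the regularity of $Q$ and the weak type of $M_\mu$, there is $Z\subset Q\cap\spt\mu$ with $\mu(Q\setminus Z)\le\gamma\mu(Q)$ such that, for $x\in Z$,
\begin{equation}\label{eq:Z}
\dist(x,\partial Q)\gtrsim\ell(Q),\qquad M_\mu(|b|^p)(x)+M_\mu(1_Q|Tb|^{q'})(x)\lesssim1.
\end{equation}

\begin{lem}\label{lem:cotlar}
For $x\in Z$ we have $T_\#b(x)\lesssim\sigma^{-m}+\sigma^{1/p}\mathcal N$.
\end{lem}

\begin{proof}
Given $\tau>0$, let $r=4^k\tau$, where $k\ge0$ is the least integer for which $\mu(B(x,4r))\le4^{m+1}\mu(B(x,r))$. Such a $k$ exists by the growth condition. For $i\le k$ we have $\mu(B(x,4^i\tau))\le4^{-(m+1)(k-i)}r^m$. Summing a geometric series and using \eqref{eq:Z}, we get $|T_\tau b(x)-T_rb(x)|\lesssim1$.

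If $B(x,4r)\not\subset Q$, then $r\gtrsim\ell(Q)$ and $|T_rb(x)|\lesssim1$. Assume therefore that $B(x,4r)\subset Q$. By the pigeonhole principle there is $r'\in[r,2r)$ such that the cube $R=B(x,r')$ and the collar $Y=B(x,r'+\sigma r)\setminus R$ satisfy
\[
\int_Y|b|^p\,d\mu\le\sigma\int_{B(x,2r)}|b|^p\,d\mu\lesssim\sigma\mu(R).
\]
Note that $2R\subset Q$ and $\mu(2R)\lesssim\mu(R)$.

Choose a unit vector $w$ with $T_rb(x)=|T_rb(x)|w$, and let $b^*=b^*_{R,w}$. The kernel estimates and \eqref{eq:Z} give $T(1_{(2R)^c}b)=T_rb(x)+O(1)$ on $R$. Pairing this identity with $b^*$, we obtain
\[
\mu(R)|T_rb(x)|\lesssim\mu(R)+|\langle1_RTb,b^*\rangle|+|\langle T(1_{2R}b),b^*\rangle|.
\]
The first pairing is $O(\mu(R))$ by H\"older's inequality and \eqref{eq:Z}.

In the buffered case the test functions are in $L^2(\mu)$, so the second pairing equals $\langle1_{2R}b,T^*b^*\rangle$. It is $O(\mu(R))$ by the testing condition on $2R$.

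In the case $1/p+1/q\le1$ we have $\|b^*\|_{L^{p'}(\mu)}\lesssim\mu(R)^{1/p'}$. We split $2R$ into $R$, the collar $Y$ and the remainder. The testing condition, Theorem \ref{thm:weak} and the size of the kernel give, respectively,
\begin{align*}
|\langle T(1_Rb),b^*\rangle|&=|\langle1_Rb,T^*b^*\rangle|\lesssim\mu(R),\\
|\langle T(1_Yb),b^*\rangle|&\lesssim(1+\mathcal N)\sigma^{1/p}\mu(R),\\
|\langle T(1_{2R\setminus(R\cup Y)}b),b^*\rangle|&\lesssim(\sigma r)^{-m}\mu(R)^2\lesssim\sigma^{-m}\mu(R).
\end{align*}
The lemma follows.
\end{proof}

\subsection{The final estimate}
By \eqref{eq:ui} and Lemma \ref{lem:cotlar}, $b\mu$ is a test measure for $(T,Q,v)$, with the constants $\max(A,1/\gamma)$ and $C(\sigma^{-m}+\sigma^{1/p}\mathcal N)$. The first of these does not depend on $\sigma$. The same argument applies to $T^*$, with $p$ and $q$ interchanged. Writing $c=\min(1/p,1/q)$, we infer from Theorem \ref{thm:measures} that
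\begin{equation}\label{eq:trunc}
\mathcal N':=\sup_{\tau>0}\|T_\tau\|\lesssim\sigma^{-m}+\sigma^c\mathcal N.
\end{equation}

Let $T_0$ be a weak limit of $T_\tau$ along a sequence $\tau\to0$. It has the kernel $K$ and norm at most $\mathcal N'$. The difference $T-T_0$ has the kernel zero, so it commutes with the indicators of cubes with null boundary. It is therefore multiplication by a bounded matrix function $\mathfrak m$.

Let $x$ be a Lebesgue point of $\mathfrak m$, and let $v$ be a unit eigenvector of $\mathfrak m(x)^*\mathfrak m(x)$ for its largest eigenvalue. Then $|\mathfrak m(x)u|\ge|\mathfrak m(x)|\,|\langle u,v\rangle|$ for all $u\in\C^N$. For $Q=B(x,r)$ and $b=b_{Q,v}$ this gives
\begin{align*}
|\mathfrak m(x)|\,\mu(Q)&\le\Big|\mathfrak m(x)\int b\,d\mu\Big|\\
&\le\int_Q(|Tb|+|T_0b|)\,d\mu+\|b\|_{L^p(\mu)}\|1_Q(\mathfrak m-\mathfrak m(x))\|_{L^{p'}(\mu)}.
\end{align*}
The integral is $\lesssim(1+\mathcal N')\mu(Q)$ by the testing condition and Theorem \ref{thm:weak}. The last term is $o(\mu(Q))$ as $r\to0$. Hence $\|\mathfrak m\|_{L^\infty(\mu)}\lesssim1+\mathcal N'$.

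Together with \eqref{eq:trunc}, this shows that $\mathcal N\le C(\sigma^{-m}+\sigma^c\mathcal N)$. Choosing $\sigma$ with $C\sigma^c\le1/2$ completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and P. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. 156 (2002), 633--654.
\bibitem{AHMTT} P. Auscher, S. Hofmann, C. Muscalu, T. Tao and C. Thiele, \emph{Carleson measures, trees, extrapolation, and $T(b)$ theorems}, Publ. Mat. 46 (2002), 257--325.
\bibitem{AR} P. Auscher and E. Routin, \emph{Local $Tb$ theorems and Hardy inequalities}, J. Geom. Anal. 23 (2013), 303--374.
\bibitem{AY} P. Auscher and Q. X. Yang, \emph{BCR algorithm and the $T(b)$ theorem}, Publ. Mat. 53 (2009), 179--196.
\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.
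\bibitem{Da} G. David, \emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ec. Norm. Sup\'er. 17 (1984), 157--189.
\bibitem{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque 193 (1991).
\bibitem{FV} M. Fern\`andez-Vilaseca, \emph{A $Tb$ type theorem for suppressed kernels}, arXiv:2606.26401.
\bibitem{GH} A. Grau de la Herr\'an and S. Hofmann, \emph{Generalized local $Tb$ theorems for square functions, and applications}, arXiv:1212.5870.
\bibitem{Ho} S. Hofmann, \emph{A proof of the local $Tb$ theorem for standard Calder\'on--Zygmund operators}, arXiv:0705.0840.
\bibitem{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces}, J. Geom. Anal. 22 (2012), 1071--1107.
\bibitem{HN} T. Hyt\"onen and F. Nazarov, \emph{The local $Tb$ theorem with rough test functions}, Adv. Math. 372 (2020), 107306.
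\bibitem{HV} T. Hyt\"onen and A. V\"ah\"akangas, \emph{The local non-homogeneous $Tb$ theorem for vector-valued functions}, arXiv:1201.0648.
\bibitem{Jo} P. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990), 1--15.
\bibitem{LM} M. Lacey and H. Martikainen, \emph{Local $Tb$ theorem with $L^2$ testing conditions and general measures: Calder\'on--Zygmund operators}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 57--86.
\bibitem{LeMu} J. Lewis and M. Murray, \emph{The method of layer potentials for the heat equation in time-varying domains}, Mem. Amer. Math. Soc. 114 (1995), no. 545.
\bibitem{MMT} H. Martikainen, M. Mourgoglou and X. Tolsa, \emph{Improved Cotlar's inequality in the context of local $Tb$ theorems}, J. Funct. Anal. 274 (2018), 1255--1275.
\bibitem{MMV} H. Martikainen, M. Mourgoglou and E. Vuorinen, \emph{A new approach to non-homogeneous local $Tb$ theorems}, arXiv:1511.00528.
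\bibitem{MMP} A. Merlo, M. Mourgoglou and C. Puliatti, \emph{Local $Tb$ theorems with applications to the Neumann problem and caloric measure}, arXiv:2610.40135.
\bibitem{Mu} T. Murai, \emph{A real variable method for the Cauchy transform, and analytic capacity}, Lecture Notes in Math. 1307, Springer, 1988.
\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil and A. Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. 542 (2002), 147--171.
\bibitem{NTVw} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1998), 463--487.
\bibitem{NTVa} F. Nazarov, S. Treil and A. Volberg, \emph{Accretive system $Tb$-theorems on nonhomogeneous spaces}, Duke Math. J. 113 (2002), 259--312.
\bibitem{NTV1} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.
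\bibitem{NTVv} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin}, arXiv:1401.2479.
\bibitem{Ro} A. Ros\'en, \emph{A local $Tb$ theorem for matrix weighted paraproducts}, arXiv:1411.3376.
\bibitem{To} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progr. Math. 307, Birkh\"auser, 2014.
\end{thebibliography}

\end{document}
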